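\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ze{\zeta}
\def\vh{\varphi}
\def\om{\omega}
\def\La{\Lambda}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\p{\partial}
\def\ol{\overline}
\def\df{\mathrm{def}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title[Optimal and linear extension of definable Whitney jets]
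{Optimal norms and linear operators in the extension of definable $C^{m,\om}$-Whitney jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any o-minimal expansion of the real field, a definable Whitney jet has a definable extension whose $C^{m,\om}$-norm is at most $C(m,n)$ times that of the jet, for all moduli $\om$ at once. For definable moduli of H\"older type, definability costs only a factor $1+\ep$ compared with arbitrary extensions. Both results hold in definable families. We also show that a bounded linear extension operator, whose existence was asked about by Parusi\'nski and Rainer, need not exist. For semialgebraic jets of order $m\ge2$, or of order $1$ in the H\"older case, it exists if and only if the underlying set satisfies an interior corkscrew condition at its non-isolated points.
\end{abstract}

\maketitle

\section{Introduction}

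The word \emph{definable} refers to a fixed o-minimal expansion of the real field, with parameters allowed. A family of sets or maps is definable if it is definable jointly with its index. The facts on o-minimal structures that we use can be found in \cite{vdD,vdDM}.

Whitney's extension theorem \cite{W} holds in the definable category. This is due to Kurdyka and Paw{\l}ucki \cite{KP1,KP2} and Thamrongthanyalak \cite{T}; a shorter proof was recently given in \cite{KPV2}. Parusi\'nski and Rainer added moduli of continuity and parameters. (The norms are recalled in Section~\ref{sec:jets}.)

\begin{theorem}[{\cite[Theorem 1.3]{PR}}]\label{thm:PR}
Fix integers $0\le m\le p$ and a modulus of continuity $\om$. Let $(F_a)_{a\in A}$ be a definable family of Whitney jets on closed sets $E_a\subseteq\R^n$ with $\sup_a\|F_a\|_{m,\om}<\infty$. Then there is a definable family of extensions $f_a$ to $\R^n$, of class $C^p$ outside $E_a$, with $\sup_a\|f_a\|_{m,\om}<\infty$.
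\end{theorem}

The bound obtained in \cite{PR} depends on the number of strata in stratifications adapted to the family. It gives no inequality between the two norms that is valid for all definable jets, even on a fixed set; this is pointed out in \cite{PR2}. Such inequalities were available where explicit formulas exist, namely for $m=0$ and for $C^{1,1}$ \cite{ALM}. Whether there is a continuous and/or linear extension operator for definable jets is posed in \cite{PR} as an open problem.

In this paper a \emph{modulus} is a concave nondecreasing function $\om:(0,\infty)\to(0,\infty)$, normalized by $\om(1)=1$. It need not be definable, and it need not tend to $0$ at $0$. The modulus $\om\equiv1$ gives the class $C^m$ with bounded derivatives. Our first result makes the bound universal.

\begin{theorem}\label{thm:universal}
Let $0\le m\le p$. There is a constant $C=C(m,n,p)$ with the following property. Every definable family $(F_a)_{a\in A}$ of Whitney jets of class $C^m$ on closed sets $E_a\subseteq\R^n$ has a definable family $(f_a)_{a\in A}$ of $C^m$-extensions to $\R^n$, of class $C^p$ outside $E_a$, such that
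\[
\|f_a\|_{m,\om}\le C\,\|F_a\|_{m,\om}\quad\text{for all $a\in A$ and all moduli $\om$.}
\]
\end{theorem}

This contains Theorem~\ref{thm:PR}. It also contains its $C^m$-version \cite[Theorem 1.4]{PR}, without the compactness assumed there.

We call $\om$ \emph{of H\"older type} if $\sup_{0<t\le1}\om(\la t)/\om(t)\to0$ as $\la\to0$. Examples are $t^s$ for $0<s\le1$ and, in a polynomially bounded structure, every definable modulus with $\om(0+)=0$. For such moduli, when they are definable, we get the optimal constant.

\begin{theorem}\label{thm:optimal}
Let $0\le m\le p$ and $\ep>0$, and let $\om$ be a definable modulus of H\"older type. Every definable family $(F_a)_{a\in A}$ of Whitney jets of class $C^{m,\om}$ on closed sets $E_a\subseteq\R^n$ has a definable family $(f_a)_{a\in A}$ of extensions, of class $C^p$ outside $E_a$, such that
\[
\|f_a\|_{m,\om}\le(1+\ep)\inf\{\|g\|_{m,\om}: g\in C^{m,\om}(\R^n)\text{ extends }F_a\},\quad a\in A.
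\]
\end{theorem}

The infimum is over all extensions, definable or not. The statement is false for $\ep=0$; see Remark~\ref{rem:sharp}.

We turn to operators. Let $W^{m,\om}_\df(E)$ and $C^{m,\om}_\df(\R^n)$ be the normed spaces of definable Whitney jets and definable functions of class $C^{m,\om}$. An \emph{extension operator} is a right inverse $W^{m,\om}_\df(E)\to C^{m,\om}_\df(\R^n)$ of the restriction map. A Hamel basis gives a linear one, so the issue is boundedness. Paw{\l}ucki \cite{P} constructed a bounded linear operator adapted to definable sets, but it uses integration and so may leave the structure. We show that this cannot be avoided.

Call $E$ \emph{thick} if there is $c>0$ such that $E\cap B(x,r)$ contains a ball of radius $cr$ for every non-isolated point $x\in E$ and every $r\in(0,1]$.

\begin{theorem}\label{thm:linear}
Let the structure be polynomially bounded and let $E\subseteq\R^n$ be definable and closed. Let $m\ge2$ and $\om$ be any modulus, or let $m=1$ and $\om$ be of H\"older type. The following are equivalent.
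\begin{enumerate}
\item $E$ is thick.
\item There is a bounded linear extension operator $W^{m,\om}_\df(E)\to C^{m,\om}_\df(\R^n)$ that maps definable families to definable families.
\end{enumerate}
For the semialgebraic structure, they are also equivalent to:
\begin{enumerate}
\item[(3)] There is a bounded linear extension operator $W^{m,\om}_\df(E)\to C^{m,\om}_\df(\R^n)$.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) holds in every o-minimal structure for all $m$ and $\om$, and for $m=0$ condition (2) holds for every $E$ (Proposition~\ref{prop:thick}). For a segment in the plane, the semialgebraic condition (3) fails for all $m\ge1$ and all $\om$ (Remark~\ref{rem:segment}). If we give up linearity, the obstruction disappears, at least for $C^m$.

\begin{theorem}\label{thm:continuous}
Suppose that the structure has a countable language, as the semialgebraic one does. Let $E$ be definable and compact, and let $\om\equiv1$. Then there is a continuous extension operator $\cT$ with $\|\cT F\|_{m,\om}\le C(m,n)\|F\|_{m,\om}$.
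\end{theorem}

Some cases are not settled here. We do not know whether Theorem~\ref{thm:optimal} holds for definable moduli that decay more slowly than every power, or whether Theorem~\ref{thm:continuous} holds for other moduli and languages. Nor do we characterize the sets with a bounded linear operator in the cases excluded from Theorem~\ref{thm:linear}.

The proofs have two main ingredients.
\begin{enumerate}
\item \emph{A finite definable substitute for the Whitney cubes, with universal constants} (Theorem~\ref{thm:partition}). As in \cite{KP1,PR}, derivatives are controlled by Gromov's inequality \cite{G}. The cutoff functions around strata, and their gluing by increasing dimension, follow Kocel-Cynk, Paw{\l}ucki, and Valette \cite{KPV1}. The new step is to thin out the strata first, so that their neighborhoods have bounded overlap. For Theorem~\ref{thm:optimal} we add a continuous version of Fefferman's gentle partitions of unity \cite{F}.
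\item \emph{A linear smoothing operator produces logarithms.} For integrals of subanalytic functions the appearance of logarithms is well known \cite{CLR}. We show that it is forced for any bounded linear extension operator on a set that is not thick.
\end{enumerate}

Section~\ref{sec:partition} contains the geometric construction. Theorems \ref{thm:universal}--\ref{thm:continuous} are proved, in this order, in Sections \ref{sec:jets}--\ref{sec:continuous}.

\subsection*{Notation}
$B(x,r)$ is the open Euclidean ball, $d(x,S)$ is the distance to $S$, and $d(x,\emptyset)=\infty$. We put $\N=\{0,1,\dots\}$, $y_+=\max\{y,0\}$, and $\osc_Sh=\sup_Sh-\inf_Sh$. Given $m$ and $\om$, we write
\[
w_j(t):=\om(t)\,t^{m-j}.
\]
We use freely that $\om$ is subadditive and that $\om(t)/t$ is nonincreasing.

\section{Definable Whitney partitions}\label{sec:partition}

\subsection{Parameters}\label{ssec:parameters}
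The definable objects in Sections \ref{sec:partition}--\ref{sec:optimal} are built in finitely many steps from explicit formulas, cell decomposition, and definable choice. If the data form a definable family, we apply these steps to the total spaces. The results are then definable families, and the finite index sets do not depend on the parameter, provided that we allow empty pieces. So we suppress the parameter.

\subsection{Gromov's inequality}

\begin{lemma}[{cf.\ \cite{KP1} and \cite[Section 2]{PR}}]\label{lem:Gromov}
Let $h$ be a definable function on an open set $D\subseteq\R^k$, and let $p\ge1$. There is a definable set $Z$, closed in $D$ and of dimension $<k$, such that $h$ is $C^p$ on $D\setminus Z$ and
\[
|\p^\al h(u)|\le C(k,p)\,r^{-|\al|}\osc_{B(u,r)}h\quad\text{if } B(u,r)\subseteq D\setminus Z,\ 1\le|\al|\le p.
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 2]{KP1}, if $f\in C^{j+1}[-r,r]$ and none of $f'',\dots,f^{(j+1)}$ changes sign, then $|f^{(j)}(0)|\le C(j)r^{-j}\sup|f|$. Each $\p^\al$ is a linear combination of derivatives $\p_v^{|\al|}$ in finitely many fixed unit directions $v$. Choose $Z$ so that, off $Z$, the function $h$ is $C^{p+1}$ and all $\p_v^jh$, $j\le p+1$, have locally constant sign. Apply the inequality to $f(t)=h(u+tv)-h(u)$ on $[-r/2,r/2]$.
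\end{proof}

\subsection{Partitions of unity with retractions}

\begin{theorem}\label{thm:partition}
Let $p\ge1$. Let $\de:\R^n\to[0,\infty)$ be definable and $1$-Lipschitz, let $U=\{\de>0\}$, and let $\cH$ be a finite set of definable functions on $U$. There are finitely many definable open sets $V_i\subseteq U$ and definable $C^p$-maps $\phi_i:U\to[0,1]$ and $r_i:V_i\to U$ such that, with $C=C(n,p)$:
\begin{enumerate}
\item $\sum_i\phi_i=1$, the support of $\phi_i$ in $U$ lies in $V_i$, no point lies in more than $C$ of the $V_i$, and $|\p^\al\phi_i|\le C\de^{-|\al|}$ for $|\al|\le p$.
\item $r_i(z)\in B(z,\de(z)/2)$ for $z\in V_i$.
\item For $h\in\cH$, the function $h\circ r_i$ is $C^p$ and
\[
|\p^\al(h\circ r_i)(z)|\le C\,\de(z)^{-|\al|}\osc_{B(z,\de(z)/2)}h,\quad z\in V_i,\ 1\le|\al|\le p.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Add $\de$ and the coordinate functions to $\cH$. Put $\ep_k=(200n^2)^{-k-2}$ for $k\ge-1$.

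\emph{Step 1: Sheets.}
Starting with $Z_n=U$, we construct definable sets $Z_k\subseteq U$ with $\dim Z_k\le k$, down to $Z_{-1}=\emptyset$. Let $Z_k$ be given, $k\ge0$. Sort its $k$-dimensional regular points by the largest Pl\"ucker coordinate of the tangent space and apply cell decomposition. Up to a set of dimension $<k$, this writes $Z_k$ as a finite disjoint union of sets $S_j$. Each $S_j$ is the image of a $C^1$-section $\ga_j$ of a coordinate projection $\pi_j:\R^n\to\R^k$ over an open set. By Cramer's rule the entries of $D\ga_j$ have absolute value at most $1$, so $\|D\ga_j\|\le n$. Define successively
\[
S_j'=\{x\in S_j:|x-y|\ge\ep_k\de(y)\text{ for all }y\in S_1'\cup\dots\cup S_{j-1}'\}.
\]
Let $D_j$ be the interior of $\pi_j(S_j')$ minus the exceptional sets of Lemma~\ref{lem:Gromov} for the functions $h\circ\ga_j$, $h\in\cH$. We call the sets $M_j=\ga_j(D_j)$ the \emph{$k$-sheets}, and we put
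\[
Z_{k-1}=\Big(Z_k\setminus\bigcup_jS_j\Big)\cup\bigcup_j(S_j'\setminus M_j)\cup\bigcup_j\big(U\cap\ol{M_j}\setminus M_j\big).
\]
This set has dimension $<k$. By construction:
\begin{enumerate}
\item[(a)] For each $x\in Z_k$ there is a point $y$, in $Z_{k-1}$ or in a $k$-sheet, with $|x-y|\le\ep_k\de(y)$.
\item[(b)] Points $x,y$ of different $k$-sheets satisfy $|x-y|\ge\ep_k\min\{\de(x),\de(y)\}$.
\end{enumerate}

\emph{Step 2: Tubes.}
Let $O_k=\{z\in U:d(z,Z_{k-1})>\ep_{k-1}\de(z)\}$. Fix a $k$-sheet $M=\ga(D)$ with projection $\pi$, and put $r=\ga\circ\pi$. We claim:
\begin{enumerate}
\item[(c)] Let $z\in O_k$ and $y\in M$ with $|z-y|\le40n\ep_k\de(z)$. Put $\rho=\ep_{k-1}\de(z)/(4n)$ and $B=B(\pi z,\rho)$. Then $B\subseteq D$, $\ga(B)\subseteq B(z,\de(z)/2)$, and $|z-r(z)|\le2n|z-y|$.
\end{enumerate}
Indeed, $|z-y|<\rho$, so $\pi y\in B$. Follow a segment in $B$ that starts at $\pi y$. As long as it stays in $D$, the map $\ga$ is $n$-Lipschitz on it, so its values stay within $3n\rho<\ep_{k-1}\de(z)$ of $z$. At a first exit point from $D$, the map $\ga$ would have a limit in $U\cap\ol M\setminus M\subseteq Z_{k-1}$, contrary to $z\in O_k$. This proves (c).

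Define
\[
t(z)=\frac{|z-r(z)|}{n\ep_k\de(r(z))},\qquad V=\{z\in O_k\cap\pi^{-1}(D):t(z)<30\}.
\]
On $V$ the ratio $\de(r(z))/\de(z)$ lies between $0.9$ and $1.1$, so (c) applies with $y=r(z)$. Together with Lemma~\ref{lem:Gromov} this gives (2) and (3) for $r$ on $V$.

Let $\xi:\R\to[0,1]$ be a semialgebraic $C^p$-function that is $1$ on $(-\infty,10^2]$ and $0$ on $[20^2,\infty)$. Put $\psi=\xi(t^2)$ on $V$ and $\psi=0$ on $U\setminus V$. If $z\in O_k$ is a limit of points $z_l$ with $\psi(z_l)\ne0$, then (c) applies to $z$ and $y=r(z_l)$ for large $l$. Hence $\pi z\in D$ and $t(z)\le20$. So the support of $\psi$ in $O_k$ lies in $V$, and $\psi$ is $C^p$ on $O_k$. By (3) for $\de$ and the coordinates, $|\p^\al\psi|\le C\de^{-|\al|}$ on $O_k$.

Suppose that $z$ lies in the sets $V$ of several $k$-sheets. The corresponding points $r(z)$ lie in $B(z,40n\ep_k\de(z))$, and by (b) they are $\ep_k\de(z)/2$-separated. So there are at most $C(n)$ of them.

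\emph{Step 3: Gluing.}
Enumerate all sheets $M_i$ in order of nondecreasing dimension, with the associated $V_i,r_i,\psi_i$. Put
\[
\phi_i=\psi_i\prod_{j<i}(1-\psi_j),\qquad\Pi_k=\prod_{\dim M_j\le k}(1-\psi_j).
\]
We show by induction that $\Pi_k=0$ on the open set $N_k=\{z\in U:d(z,Z_k)<2\ep_k\de(z)\}$. The set $N_{-1}$ is empty. Let $z\in N_k$. If $z\notin O_k$, then $z\in N_{k-1}$ and we are done. Otherwise (a) gives $y$ with $|z-y|<4\ep_k\de(z)$, and $y$ must lie in a $k$-sheet $M_i$. By (c), $t(z)\le10$ for this sheet, so $\psi_i(z)=1$.

If $M_i$ is a $k$-sheet, then $\phi_i$ is $\Pi_{k-1}$ times factors that are $C^p$ on $O_k$, and $\Pi_{k-1}$ vanishes on the neighborhood $N_{k-1}$ of $U\setminus O_k$. The same is true of $\Pi_k$. By induction, all $\Pi_k$ and $\phi_i$ are $C^p$ on $U$, and $\supp\phi_i\subseteq V_i$. Near each point of $O_k$ at most $C(n)$ of the new factors are nonconstant, which gives the bounds in (1). Finally, $N_n=U$, so $\sum_i\phi_i=1-\Pi_n=1$.
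\end{proof}

In particular, $\tilde\de=\sum_i\phi_i\cdot(\de\circ r_i)$ is a regularized distance as in \cite{KPV1}:
\begin{equation}\label{eq:regdist}
\de/2\le\tilde\de\le2\de,\qquad|\p^\al\tilde\de|\le C(n,p)\,\de^{1-|\al|}\quad\text{on }U,\ |\al|\le p.
\end{equation}
Extended by zero, it is $C(n,p)$-Lipschitz on $\R^n$.

\section{Extension with a universal constant}\label{sec:jets}

\subsection{Whitney jets}
For $f\in C^m(\R^n)$ let
\[
|f|_{m,\om}=\max_{|\al|=m}\sup_{x\ne y}\frac{|\p^\al f(x)-\p^\al f(y)|}{\om(|x-y|)},\qquad
\|f\|_{m,\om}=\max_{|\al|\le m}\sup|\p^\al f|+|f|_{m,\om}.
\]
Let $F=(F^\al)_{|\al|\le m}$ be a jet on a closed set $E$, with Taylor polynomials $T_xF(y)=\sum_\al F^\al(x)(y-x)^\al/\al!$. It is a \emph{Whitney jet of class $C^m$} if $F^\al(y)-\p^\al T_xF(y)=o(|x-y|^{m-|\al|})$, uniformly on compact subsets of $E$. Put
\[
|F|_{m,\om}=\max_{|\al|\le m}\sup_{x\ne y}\frac{|F^\al(y)-\p^\al T_xF(y)|}{w_{|\al|}(|x-y|)},\qquad
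\|F\|_{m,\om}=\max_{|\al|\le m}\sup|F^\al|+|F|_{m,\om}.
\]
A $C^m$-function or Whitney jet is \emph{of class $C^{m,\om}$} if its norm is finite. The jet $J_Ef=(\p^\al f|_E)_{|\al|\le m}$ satisfies $\|J_Ef\|_{m,\om}\le C(m,n)\|f\|_{m,\om}$. For $x,y\in E\cap\ol B(z,r)$ and all $\al$,
\begin{equation}\label{eq:Taylor}
|\p^\al(T_xF-T_yF)(z)|\le C(m,n)\,|F|_{m,\om}\,w_{|\al|}(r).
\end{equation}
For a definable set $E\ne\emptyset$ we fix a definable choice $z\mapsto\hat z$ of a nearest point in $E$.

\subsection{A reduction and two lemmas}\label{ssec:reduction}
Let $E^*$ be the union of the closed unit balls whose centers have distance $\ge2$ from $E$. It is closed, thick, and at distance $\ge1$ from $E$. Extending jets by zero to $E\cup E^*$ is linear and multiplies each norm $\|\cdot\|_{m,\om}$ by at most $C(m,n)$. Replacing $E$ by $E\cup E^*$, we assume in the rest of this section that
\[
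\de:=d(\cdot,E)\le2,
\]
and we put $U=\R^n\setminus E$.

\begin{lemma}\label{lem:glue}
Let $F$ be a Whitney jet of class $C^m$ on $E$. Let $f$ be $C^m$ on $U$ and equal to $F^0$ on $E$. Let $K\ge1$. Suppose that for every $z\in U$ and every modulus $\om$, with $\mu$ the seminorm $|\cdot|_{m,\om}$ of the restriction of $F$ to $E\cap\ol B(z,8\de(z))$,
\begin{align}
|\p^\al(f-T_{\hat z}F)(z)|&\le K\mu\,w_{|\al|}(\de(z)),&&|\al|\le m,\label{eq:glue1}\\
|\p^\al f(z)-\p^\al f(z')|&\le K\mu\,\om(|z-z'|),&&|\al|=m,\ |z-z'|\le\de(z)/2.\label{eq:glue2}
\end{align}
Then $f$ is a $C^m$-extension of $F$, and $\|f\|_{m,\om}\le C(m,n)K\|F\|_{m,\om}$ for all $\om$.
\end{lemma}

\begin{proof}
Let $f^\al$ be $\p^\al f$ on $U$ and $F^\al$ on $E$. On each compact subset of $E$, the jet $F$ has finite seminorm for some modulus with $\om(0+)=0$. So \eqref{eq:Taylor} and \eqref{eq:glue1} give $f^\al(z)-\p^\al T_xF(z)=o(|z-x|^{m-|\al|})$ as $z\to x\in E$. Hence $f$ is $C^m$ and $\p^\al f=f^\al$. The supremum norms are bounded by \eqref{eq:glue1}, since $\de\le2$. If neither $(z,z')$ nor $(z',z)$ is covered by \eqref{eq:glue2}, then $\de(z),\de(z')\le2|z-z'|$. In that case we compare $f^\al(z)$ with $F^\al(\hat z)$ and $f^\al(z')$ with $F^\al(\hat z')$, using \eqref{eq:glue1}.
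\end{proof}

\begin{lemma}\label{lem:moving}
Let $F$ be a Whitney jet of class $C^m$ on $E$. Let $q$ be a map from an open subset of $\R^k$ to $E$ such that $q$ and all $F^\be\circ q$ are $C^p$. Suppose that at a point $\ze$
\[
|\p^\si q|\le K\rho^{1-|\si|},\qquad|\p^\si(F^\be\circ q)|\le\mu\rho^{-|\si|},\qquad|\be|=m,\ 1\le|\si|\le p.
\]
Then, for $|y-q(\ze)|\le K\rho$, $1\le|\si|\le p$, and all $\tau$,
\[
|\p_\ze^\si\p_y^\tau\,T_{q(\ze)}F(y)|\le C(k,m,n,p,K)\,\mu\,\rho^{m-|\si|-|\tau|}.
\]
\end{lemma}

\begin{proof}
For $|\be|<m$ the Whitney condition gives $\p_j(F^\be\circ q)=\sum_l(F^{\be+e_l}\circ q)\,\p_jq_l$. So the derivative of the Taylor polynomial telescopes:
\[
\p_{\ze_j}T_{q(\ze)}F(y)=\sum_{|\be|=m}\p_j(F^\be\circ q)(\ze)\,\frac{(y-q(\ze))^\be}{\be!}.
\]
Differentiate this identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}
We may assume $p\ge m+1$. Apply Theorem~\ref{thm:partition} to $\de$, where $\cH$ consists of the coordinates of $\hat z$ and the functions $F^\be(\hat z)$, $|\be|\le m$. Put $q_i(z)=\widehat{r_i(z)}$ and
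\[
f(z)=\sum_i\phi_i(z)\,T_{q_i(z)}F(z)\quad\text{on }U,\qquad f=F^0\quad\text{on }E.
\]
This function is definable, is $C^p$ on $U$, and does not depend on $\om$. It vanishes near the added set $E^*$, so it is $C^p$ outside the original set.

Fix $\om$ and $z\in U$, let $\mu$ be as in Lemma~\ref{lem:glue}, and write $\de=\de(z)$. For $z'\in B(z,\de/2)$ we have $|\hat z'-z|\le2\de$. On this ball, therefore, $\hat z'$ oscillates by at most $4\de$, and $F^\be(\hat z')$, $|\be|=m$, by at most $4\mu\,\om(\de)$. By Theorem~\ref{thm:partition}(3), Lemma~\ref{lem:moving} applies to each $q_i$ with $z\in V_i$, with $\rho=\de$. Let $P$ be the fixed polynomial $T_{\hat z}F$. Using \eqref{eq:Taylor} for the term in which $q_i$ is not differentiated, we find that the derivatives of order $j\le p$ of $x\mapsto T_{q_i(x)}F(x)-P(x)$ at $z$ are at most $C\mu\,w_j(\de)$. By Theorem~\ref{thm:partition}(1),
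\[
|\p^\al(f-P)(z)|\le C(m,n,p)\,\mu\,w_{|\al|}(\de),\quad|\al|\le p.
\]
This contains \eqref{eq:glue1}. Only the values of $F$ on $\ol B(z,2\de)$ were used, so we may integrate the case $|\al|=m+1$ along $[z,z']$ to get \eqref{eq:glue2}. Lemma~\ref{lem:glue} and Section~\ref{ssec:parameters} complete the proof.\qed

\section{Extension with almost optimal norm}\label{sec:optimal}

We prove Theorem~\ref{thm:optimal}. We may assume $p\ge m+2$, $\ep<1$, and $F_a\ne0$. Constants $C$ depend only on $m,n,p$; constants $C'$ may also depend on $\om$ and $\ep$.

\subsection*{Setup}
Since $\om$ is definable, $\|F_a\|_{m,\om}$ is a definable function of $a$. So we may normalize $F=F_a$ in such a way that the extension $f_0$ from Theorem~\ref{thm:universal} has norm $<1$, while every extension has norm $\ge1/C$.

Let $g$ be any extension with $\|g\|_{m,\om}\le1$. Put $M=|g|_{m,\om}$, and let $I_\al$ be the closure of the range of $\p^\al g$, $|\al|\le m$. We construct a definable extension $f$, of class $C^p$ outside $E$, with
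\begin{equation}\label{eq:goal}
\|f\|_{m,\om}\le\|g\|_{m,\om}+C\ep.
\end{equation}
The function $f$ will depend on $g$ only through $M$ and the endpoints of the $I_\al$, and it will depend definably on these numbers and on $a$. This suffices. Indeed, consider the definable set of values of these numbers for which the construction yields an extension of $F_a$. Definable choice selects values for which the norm is within $\ep$ of its infimum over this set.

In this section $\de=\min\{1,d(\cdot,E)\}$ and $U=\R^n\setminus E$, and $\tilde\de$ is as in \eqref{eq:regdist}. Choose $K\ge1$ such that every $h>0$ satisfies
\begin{equation}\label{eq:K}
\om(\min\{1,h/K\})\le\ep\,\om(h)\qquad\text{or}\qquad h\ge1\ \text{ and }\ \sup\om\le(1+\ep)\,\om(h).
\end{equation}
This is possible: for large $h$ one of the alternatives holds whatever $K$ is, and for bounded $h$ the first one holds for large $K$, as $\om$ is of H\"older type. Then fix $\La\ge10K$ with $\log\La\ge K^2/\ep$, and put $R_0=4\La^2$.

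\subsection*{Step 1: Local models}
A polynomial $Q$ is a \emph{model on a ball $B$ with accuracy $\rho$} if
\begin{enumerate}
\item[(Q1)] $\p^\al Q(B)\subseteq I_\al+[-\ep,\ep]$ for $|\al|\le m$;
\item[(Q2)] $|\p^\al Q(y)-\p^\al Q(y')|\le(M+\ep)\,\om(|y-y'|)$ for $|\al|=m$ and $y\ne y'$ in $B$;
\item[(Q3)] $|\p^\al Q-F^\al|\le\ep\,w_{|\al|}(\rho)$ on $E\cap B$ for $|\al|\le m$.
\end{enumerate}
These conditions are convex. They are definable once the degree is bounded.

We claim that there is $D\le C'$ such that every ball $B(x,R)$ with $R\le R_0$ has a model of degree $\le D$ with accuracy $R/R_0$. Let $\vh\ge0$ be smooth, supported in $B(0,1/4)$, with integral $1$, and let $\vh_t=t^{-n}\vh(\cdot/t)$. Given $\eta>0$, choose $\ka\in(0,1)$ with $\om(\ka R)\le\eta\,\om(R)$ for all $R\le R_0$. Let $P$ be the Taylor polynomial of order $m$ of $g$ at $x$, and put $g_1=P+(g-P)*\vh_{\ka R}$. Then $|g_1|_{m,\om}\le M$, and $|\p^\al(g_1-g)|\le C\eta\,w_{|\al|}(R)$ on $B(x,R)$ for $|\al|\le m$.

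The functions $y\mapsto(g_1-P)(x+Ry)/w_0(R)$ are bounded in $C^{m+2}(\ol B(0,1))$ by a constant depending on $\ka$. By compactness they are within $\eta$, in $C^{m+1}$, of polynomials of bounded degree. Scaling back gives $Q$ with $|\p^\al(Q-g)|\le C\eta\,w_{|\al|}(R)$ on $B(x,R)$, and with constant $M+C\eta$ in (Q2). The claim follows on taking $\eta$ small compared with $\ep R_0^{-m-1}$.

Choose such a model $Q_\ze$ definably in $\ze=(x,R)$, and write it as
\[
Q_\ze(y)=T_xf_0(y)+\sum_{|\be|\le D}c_\be(\ze)(y-x)^\be,
\]
where $T_xf_0$ is the Taylor polynomial of order $m$ and $D\ge m$. For $R>R_0$ put $c_\be=0$.

\subsection*{Step 2: Smooth dependence on the ball}
Apply Theorem~\ref{thm:partition} in $\R^{n+1}$ to the function $R_+/10$. Let $\cH$ consist of the coordinates, the $\p^\be f_0(x)$ with $|\be|\le m$, and the $c_\be$. Put $\tilde Q_\ze=\sum_i\phi_i(\ze)Q_{r_i(\ze)}$.

Call $\ze=(x,R)$ \emph{active at $z\in U$} if $|x-z|\le R/4$ and $\La\tilde\de(z)\le R\le\La^2\tilde\de(z)$. Then each $\ze'=(x',R')\in B(\ze,R/20)$ satisfies $R'\le R_0\de(z)$ and $B(x',R')\supseteq B(z,\La\de(z)/4)$. Hence all these $Q_{\ze'}$, and by convexity also $\tilde Q_\ze$, are models on $B(z,\La\de(z)/4)$ with accuracy $\de(z)$. Every such model $Q$ satisfies
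\begin{equation}\label{eq:close}
|\p^\al(Q-g)(z)|+|\p^\al(Q-f_0)(z)|\le C\,w_{|\al|}(\de(z)),\quad|\al|\le m.
\end{equation}
For $\de(z)<1$ this follows from (Q2), (Q3), and Taylor's formula at $\hat z$. For $\de(z)=1$ it follows from (Q1).

By \eqref{eq:close} and (Q2), $|Q_{\ze'}-T_{x'}f_0|\le Cw_0(R)$ on $B(x',R')$. Thus $|c_\be(\ze')|\le C'w_{|\be|}(R)$. Now Theorem~\ref{thm:partition}, Lemma~\ref{lem:moving} for the jet of $f_0$, and \eqref{eq:Taylor} give, for $\ze$ active at $z$,
\begin{equation}\label{eq:smooth}
\big|\p_\ze^\si\p_y^\tau\tilde Q_\ze(y)|_{y=z}\big|\le C'w_{|\si|+|\tau|}(\de(z)),\quad1\le|\si|\le p,\ |\tau|\le p.
\end{equation}

\subsection*{Step 3: Averaging}
Let $\psi\ge0$ be smooth, supported in $(1,2)$, with integral $1$. For $z\in U$ consider the probability density
\[
\Theta(z,\ze)=\frac1{R^{n+1}\log\La}\,\vh\Big(\frac{x-z}R\Big)\,\psi\Big(\frac{\log(R/\tilde\de(z))}{\log\La}\Big).
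\]
It is supported in the set of $\ze$ that are active at $z$. By \eqref{eq:regdist}, for $1\le|\si|\le p$ and $\de(z')\le\de(z)$,
\begin{equation}\label{eq:gentle}
\int|\p_z^\si\Theta|\,d\ze\le\frac{C\de(z)^{-|\si|}}{\log\La},\qquad
\int|\Theta(z,\ze)-\Theta(z',\ze)|\,d\ze\le\frac{C|z-z'|}{\de(z')\log\La}.
\end{equation}
For $|\al|\le m$ put $G_\al(z)=\int\Theta(z,\ze)\,(\p^\al\tilde Q_\ze)(z)\,d\ze$ on $U$, and $G_\al=F^\al$ on $E$. Then $G_\al$ takes values in $I_\al+[-\ep,\ep]$, and $|G_\al-\p^\al g|\le Cw_{|\al|}(\de)$ on $U$. We claim that
\begin{equation}\label{eq:Holder}
|G_\al(z)-G_\al(z')|\le(M+C\ep)\,\om(h),\quad|\al|=m,\ h=|z-z'|>0.
\end{equation}
The length of $I_\al$ is at most $M\sup\om$, so this is clear if $h$ satisfies the second alternative in \eqref{eq:K}. Assume the first, let $\de(z')\le\de(z)$, and set $\om(0)=0$.

\emph{Case 1: $\de(z)\le h/K$.} At both points, $G_\al$ is within $C\ep\,\om(h)$ of $\p^\al g$.

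\emph{Case 2: $\de(z')\le h/K<\de(z)$.} Then $|z'-\hat z'|=\de(z')$, $\de(z)\le2h$, and $\hat z'\in B(z,\La\de(z)/4)$. By (Q2) and (Q3) for the models active at $z$,
\[
|G_\al(z)-F^\al(\hat z')|\le(M+\ep)\,\om(h+\de(z'))+\ep\,\om(2h).
\]
Also $|G_\al(z')-F^\al(\hat z')|\le C\om(\de(z'))$. Since $\om(\de(z'))\le\ep\,\om(h)$, we get \eqref{eq:Holder}.

\emph{Case 3: $h/K<\de(z')$.} Then $\de(z)\le2K\de(z')$. Write $G_\al(z)-G_\al(z')$ as
\[
\int\Theta(z,\ze)\big(\p^\al\tilde Q_\ze(z)-\p^\al\tilde Q_\ze(z')\big)d\ze
+\int\big(\Theta(z,\ze)-\Theta(z',\ze)\big)\p^\al(\tilde Q_\ze-g)(z')\,d\ze.
\]
By (Q2), the first integral is at most $(M+\ep)\om(h)$ in absolute value. If $\ze$ is active at $z$ or at $z'$, then $|\p^\al(\tilde Q_\ze-g)(z')|\le CK\om(\de(z'))$, by \eqref{eq:close} and (Q2). By \eqref{eq:gentle}, the second integral is bounded by
\[
\frac{CKh\,\om(\de(z'))}{\de(z')\log\La}\le\frac{CK^2\om(h)}{\log\La}\le C\ep\,\om(h).
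\]
This proves \eqref{eq:Holder}.

\subsection*{Step 4: A Riemann sum}
After a change of variables,
\[
G_0(z)=\iint\Gamma(z,v,s)\,\vh(v)\psi(s)\,dv\,ds,\qquad\Gamma(z,v,s)=\tilde Q_{(z+Rv,R)}(z),\quad R=\La^s\tilde\de(z).
\]
For fixed $(v,s)$, the function $\Gamma(\cdot,v,s)$ is definable and $C^p$ on $U$. By \eqref{eq:regdist} and \eqref{eq:smooth}, $|\p_z^\al\nabla_{v,s}\Gamma|\le C'w_{|\al|}(\de)$ for $|\al|\le m+1$, $|v|\le1/4$, and $1\le s\le2$. Divide this range of $(v,s)$ into finitely many pieces of diameter $\le\ep/C'$, and move the mass of $\vh(v)\psi(s)\,dv\,ds$ on each piece to one of its points. This replaces $G_0$ by a finite sum $f$. It is definable and $C^p$ on $U$, and $|\p^\al(f-G_0)|\le\ep\,w_{|\al|}(\de)$ for $|\al|\le m+1$.

Since $\int\Theta\,d\ze=1$, we also have, for $|\al|\le m$,
\[
\p^\al G_0-G_\al=\sum_{0\ne\si\le\al}\binom\al\si\int\p_z^\si\Theta\cdot\p^{\al-\si}(\tilde Q_\ze-g)\,d\ze.
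\]
By \eqref{eq:close} and \eqref{eq:gentle}, the errors $e_\al=\p^\al f-G_\al$ therefore satisfy
\[
|e_\al|+\de\,|\nabla e_\al|\le C\ep\,w_{|\al|}(\de)\quad\text{on }U,\ |\al|\le m.
\]
In particular $|\p^\al(f-g)|\le Cw_{|\al|}(\de)$. So $f$, extended by $F^0$ on $E$, is a $C^m$-extension of $F$, and $e_\al=0$ on $E$. For $|\al|=m$ we get $|e_\al(z)-e_\al(z')|\le C\ep\,\om(|z-z'|)$: use the gradient bound if $|z-z'|\le\frac12\max\{\de(z),\de(z')\}$, and the bound on $|e_\al|$ otherwise. Together with \eqref{eq:Holder} and the range of the $G_\al$, this gives \eqref{eq:goal}. Theorem~\ref{thm:optimal} is proved.\qed

\begin{remark}\label{rem:sharp}
One cannot take $\ep=0$. Let $m=n=1$ and $\om(t)=2t/(1+t)$. Define $g$ by $g(0)=0$, $g'=\om$ on $(0,1]$, $g'(x)=1-\om(x-1)$ on $(1,2]$, and $g'=0$ elsewhere. Then $\|g\|_{1,\om}=2$. The jet of $g$ on $E=\{0,1\}$ is semialgebraic. Every extension $f$ of it has $\sup|f'|\ge1$ and $|f|_{1,\om}\ge1$. If $\|f\|_{1,\om}=2$, then $f'\le\om$ on $(0,1]$, and $f(1)=g(1)$ forces equality. So $f(x)=2x-2\log(1+x)$ on $[0,1]$, which is not semialgebraic.
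\end{remark}

\section{Linear extension operators}\label{sec:linear}

\subsection{Thick sets}
The following operator is in the spirit of the reflection method of Hestenes \cite{H}.

\begin{proposition}\label{prop:thick}
In any o-minimal structure, let $E$ be definable and closed, and suppose that $E$ is thick or that $m=0$. There is a linear map $\cT$ that sends Whitney jets of class $C^m$ on $E$ to $C^m$-extensions, maps definable families to definable families, and satisfies $\|\cT F\|_{m,\om}\le C(m,E)\|F\|_{m,\om}$ for all $\om$.
\end{proposition}

\begin{proof}
Let $E$ be thick. Add a small closed ball around each of its finitely many isolated points, and extend the jet there by its Taylor polynomial. Then make the reduction of Section~\ref{ssec:reduction}. Now $\de=d(\cdot,E)\le2$, and there are $c>0$ and a definable map $b$ on $U=\R^n\setminus E$ with $B(b(z),c\de(z))\subseteq E\cap B(\hat z,\de(z))$.

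Fix finitely many points $v\in B(0,1)$ and polynomials $\ell_v$ such that $P=\sum_vP(v)\ell_v$ whenever $\deg P\le m$. Apply Theorem~\ref{thm:partition} with $p=m+1$, where $\cH$ consists of $\de$ and the coordinates of $b$. Put $q_{iv}=(b+c\de v)\circ r_i$ and
\[
\cT F(z)=\sum_{i,v}\phi_i(z)\,\ell_v\Big(\frac{z-b(r_i(z))}{c\,\de(r_i(z))}\Big)F^0(q_{iv}(z))\quad\text{on }U,\qquad\cT F=F^0\quad\text{on }E.
\]
The maps $q_{iv}$ take values in the interior of $E$, so $\cT F$ is $C^m$ on $U$. If $m=0$ and $E$ is arbitrary, we use the same formula with one index $v$, with $\ell_v=1$, and with $q_{iv}(z)=\widehat{r_i(z)}$. In both cases $\cT$ is linear, preserves definable families, and reproduces polynomials of degree $\le m$.

We check the hypotheses of Lemma~\ref{lem:glue}. Fix $z\in U$, write $\de=\de(z)$, and let $e=F-J_E(T_{\hat z}F)$. On $E\cap\ol B(z,8\de)$,
\[
|e^\be|\le C\mu\,w_{|\be|}(\de),\qquad|e^\be(x)-e^\be(x')|\le C\mu\,\om(|x-x'|)\,\de^{m-|\be|}.
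\]
On $\ol B(z,\de/2)$, the function $\p^\al(\cT F-T_{\hat z}F)=\p^\al\cT e$ is a sum of terms $k\cdot(e^\be\circ q_{iv})$ with $|\be|\le|\al|$. Here $k$ is $C^1$, is supported in $\supp\phi_i$, and satisfies $|k|+\de|\nabla k|\le C\de^{|\be|-|\al|}$. This gives \eqref{eq:glue1}.

Now let $|\al|=m$ and $|z'-z|\le\de/2$. If $[z,z']\subseteq V_i$, then $|q_{iv}(z)-q_{iv}(z')|\le C|z-z'|$. If not, then $k$ vanishes somewhere on $[z,z']$, so $|k|\le C|z-z'|\de^{|\be|-m-1}$ at $z$ and $z'$. In either case the term changes by at most $C\mu\,\om(|z-z'|)$. This gives \eqref{eq:glue2}.
\end{proof}

So (1)$\Rightarrow$(2)$\Rightarrow$(3) in Theorem~\ref{thm:linear}. In Sections \ref{ssec:blowup}--\ref{ssec:end}, we let $m,\om$ be as in that theorem, and we suppose that $E$ is not thick and that $\cT$ is a bounded linear extension operator.

\subsection{Reduction to functions of one variable}\label{ssec:blowup}

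\begin{lemma}\label{lem:blowup}
We have $n\ge2$. After an orthogonal change of coordinates, there are $x_\eta\in E$ and $r_\eta\in(0,1]$, definable in $\eta\in(0,1)$, such that $E_\eta=(E-x_\eta)/r_\eta$ satisfies
\[
E_\eta\cap\ol B(0,1)\subseteq\{|y_n|\le\eta\},\qquad d(xe_1,E_\eta)\le\eta\quad\text{for }|x|\le1.
\]
\end{lemma}

\begin{proof}
For $s\in(0,1)$ choose definably a non-isolated point $z_s\in E$ and $\rho_s\in(0,1]$ such that $Y_s=\ol B(0,1)\cap(E-z_s)/\rho_s$ contains no ball of radius $s$. By the monotonicity theorem the functions $d(\cdot,Y_s)$ converge as $s\to0$. So $Y_s$ tends to a definable compact set $Y$ in the Hausdorff metric. Every point of $Y_s$ is within $s$ of its boundary $\operatorname{bd}Y_s$. Thus $\{0\}\times Y$ lies in the frontier of $\{(s,y):y\in\operatorname{bd}Y_s\}$, a set of dimension $\le n$. Hence $\dim Y<n$.

The set $E$ has finitely many components, and the component of $z_s$ is not a point. So there is $c_0>0$ such that all $Y_s$, and hence $Y$, meet every sphere about $0$ of radius $\le c_0$. Therefore $Y$ is a $C^1$-manifold, of dimension between $1$ and $n-1$, near some point $y_0\in B(0,1)$. Choose coordinates in which its tangent space at $y_0$ contains $e_1$ and is orthogonal to $e_n$. Given $\eta$, first magnify $Y$ sufficiently at $y_0$, and then take $s$ small. This yields $x_\eta$ and $r_\eta$, and definable choice applies.
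\end{proof}

Let $\chi(y)=\big(\frac{1-|y|^2}{1+|y|^2}\big)_+^{m+2}$. For a definable $g\in C^{m+1}[-1,1]$ put
\[
\Phi_g(y)=\chi(y)\,y_n\,g(y_1),\qquad
u^g_\eta(y)=\cT\Big[J_E\,\Phi_g\Big(\frac{\cdot-x_\eta}{r_\eta}\Big)\Big](x_\eta+r_\eta y).
\]
Then $u^g_\eta$ and $\Phi_g$ have the same jet on $E_\eta$. Consider the moduli $\om_\eta(t)=\om(r_\eta t)/\om(r_\eta)$. Since $r_\eta\le1$ and $\om(r_\eta)\le1$, rescaling shows that
\begin{equation}\label{eq:rescaled}
|u^g_\eta|_{m,\om_\eta}\le C\,\|\Phi\|_{m,\om_\eta}\quad\text{whenever } J_{E_\eta}\Phi=J_{E_\eta}\Phi_g,
\end{equation}
with $C$ independent of $\eta$ and $g$. As $0\in E_\eta$, the $u^g_\eta$ are bounded in $C^m(B(0,2))$ by $C\|g\|_{C^{m+1}}$. Their first derivatives are equicontinuous, because $m\ge2$ or $\om$ is of H\"older type. So they converge in $C^1(\ol B(0,1))$ along a fixed ultrafilter $\eta\to0$. Put
\[
Lg(x,t)=\lim_\eta u^g_\eta(xe_1+te_n),\qquad(x,t)\in\Omega=[-\tfrac12,\tfrac12]^2.
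\]
By density of the polynomials, $L$ extends to a bounded linear map $C^{m+1}[-1,1]\to C^1(\Omega)$. By Lemma~\ref{lem:blowup},
\begin{equation}\label{eq:L1}
Lg(x,0)=0,\qquad\p_tLg(x,0)=\chi(xe_1)\,g(x).
\end{equation}

Next we record that $L$ is smoothing. Let $N=m+3$, $\psi(y)=(1-y^2)_+^{N+2}$, and $\psi_{a,s}(y)=\psi((y-a)/s)$ for $0<s\le1$. Let $\Delta_h$ be the difference operator in $x$ with step $h$. For each $\la\in\R$,
\begin{equation}\label{eq:L2}
|\Delta_{\la s}^{N+1}L\psi_{a,s}|\le C_\la\,s
\end{equation}
wherever the left side is defined. To see this, let $g=\psi_{a,s}$ and $\eta<s$, and use \eqref{eq:rescaled} with $\Phi=\Phi_g\cdot\xi(y_n/s)$, where $\xi$ is a smooth cutoff equal to $1$ near $[-1,1]$. Then $|\p^\al\Phi|\le Cs^{1-|\al|}$ for $|\al|\le m+1$, so $\|\Phi\|_{m,\om_\eta}\le Cs^{1-m}/\om_\eta(s)$. Hence the differences of $u^g_\eta$ of order $m+1$ with step $\la s$ are at most $C_\la s$, and \eqref{eq:L2} follows. We will play this off against the fact that
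\begin{equation}\label{eq:nonzero}
\Delta_1^{N+1}\psi^{(j)}\not\equiv0,\quad0\le j\le N,
\end{equation}
which holds because $\psi^{(j)}$ is nonzero and has compact support.

Finally, put $K_a=L[(\cdot-a)_+^N/N!]$. The map $a\mapsto K_a\in C(\Omega)$ is $C^1$. By Taylor's formula,
\begin{equation}\label{eq:kernel}
Lg=\int g^{(N+1)}(a)\,K_a\,da,\quad g\in C_c^{N+1}(-1,1).
\end{equation}

\subsection{Operators that preserve definable families}\label{ssec:families}
We prove (2)$\Rightarrow$(1). Under (2), the function $u^g_\eta$ with $g=(\cdot-a)_+^N$ is definable jointly with $(a,\eta)$. So the ultralimit is an ordinary limit, and $K_a(x,t)$ is definable in $(a,x,t)$.

Fix $(x,t)$. Suppose that $a\mapsto K_a(x,t)$ is $C^{N+1}$, with nonvanishing derivative of order $N+1$, on an interval $[a_0,a_1]\subseteq(-1,1)$. For $c>0$ let
\[
g_c(y)=(y-a_0)_+^{N+2}\,\frac{(a_1-y)_+^{N+2}}{c+(a_1-y)_+^{N+3}}.
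\]
Integrating by parts in \eqref{eq:kernel}, we see that $|Lg_c(x,t)|$ is comparable to $\log(1/c)$ as $c\to0$. This function of $c$ is definable, and its inverse contradicts polynomial boundedness. So $a\mapsto K_a(x,t)$ is piecewise polynomial of degree $\le N$ on $(-1,1)$.

Fix $t$, and let $\ga_i(x)$ be the breakpoints. Then \eqref{eq:kernel} becomes
\[
Lg(x,t)=\sum_i\sum_{j\le N}c_{ij}(x)\,g^{(j)}(\ga_i(x)).
\]
Near any $x_0$ outside a finite set, the $\ga_i$ are distinct $C^1$-functions, and each $c_{ij}$ is continuous and either identically zero or nowhere zero. Suppose that $\ga_i'(x_0)=1/\la\ne0$. Let $j$ be maximal with $c_{ij}\ne0$, and put $a=\ga_i(x_0)$. Then for all $v\in\R$,
\[
s^jL\psi_{a,s}(x_0+\la sv,t)\to c_{ij}(x_0)\,\psi^{(j)}(v)\quad\text{as }s\to0.
\]
This contradicts \eqref{eq:L2} and \eqref{eq:nonzero}. So the $\ga_i$ are locally constant.

Let $A_t$ be the set of those $a$ that are breakpoints for infinitely many $x$. We have shown that $A_t$ is finite, and that $Lg(\cdot,t)=0$ if $\supp g$ misses $A_t$. The family $(A_t)$ is definable, so $\#A_t\le l$ for some $l$ independent of $t$. Take $l+1$ nonzero smooth functions with disjoint supports in $(-\frac12,\frac12)$. One of them satisfies $Lg(\cdot,t)=0$ for a sequence of positive $t\to0$. This contradicts \eqref{eq:L1}.\qed

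\subsection{A degree bound in the semialgebraic case}
It remains to prove (3)$\Rightarrow$(1). From here to the end of Section~\ref{ssec:end}, the structure is the semialgebraic one and nothing is assumed about families.

Say that a function has \emph{degree $\le d$} if some nonzero polynomial of degree $\le d$ vanishes on its graph. By normalizing the polynomials, we see that this property passes to pointwise limits and ultralimits. For continuous functions it passes to restrictions to affine subspaces, since it does so for generic translates. A continuous function of finite degree on an interval is semialgebraic.

\begin{lemma}\label{lem:degree}
Let $\mu,\nu,\ka$ be rational numbers, each either $0$ or $>m+1$, with the convention $y_+^0=1$. There is $d$ such that $Lg$ has degree $\le d$ for all
\[
g(y)=(y-a)_+^\mu\,\frac{(b-y)_+^\nu}{c+(b-y)_+^\ka},\qquad a,b\in\R,\ c>0.
\]
\end{lemma}

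\begin{proof}
Define $g^\ep$ and $\chi^\ep$ by replacing $s_+$ with $(s+\sqrt{s^2+\ep^2})/2$ throughout. Let $\la=(a,b,x_0,c,r,\ep,\ep')$ range over the connected set $\mathcal P=\R^{n+2}\times(0,\infty)^4$, and put
\[
\Psi_\la(x)=\chi^\ep(y)\,v_n\,g^\ep(v_1),\qquad y=\frac{x-x_0}r,\quad v=\frac y{1+\ep'|y|^2}.
\]
Each $\Psi_\la$ is semialgebraic. Under stereographic projection, $\Psi$ extends to a real analytic function on $\mathcal P\times S^n$. Since $S^n$ is compact, $\la\mapsto\Psi_\la$ is real analytic with values in the Banach space $C_b^{m+1}(\R^n)$ of functions with bounded derivatives up to order $m+1$. For $z\in\R^n$, the functional $\Psi\mapsto\cT(J_E\Psi)(z)$ extends to this space by the Hahn--Banach theorem. So $f_\la(z)=\cT(J_E\Psi_\la)(z)$ is real analytic in $\la$.

Let $\mathcal P_d$ be the set of $\la$ for which $f_\la$ has degree $\le d$. It is the common zero set of the determinants $\det(M_i(z_j,f_\la(z_j)))_{i,j}$, where the $M_i$ are the monomials of degree $\le d$ and the points $z_j$ are arbitrary. These determinants are analytic in $\la$. Each $f_\la$ is semialgebraic, so the $\mathcal P_d$ cover $\mathcal P$. By Baire's theorem one of them has interior points, and then $\mathcal P_d=\mathcal P$.

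Let $\ep\to0$ and then $\ep'\to0$. Since the nonzero exponents exceed $m+1$, both limits exist in $C_b^{m+1}$, and the result is $\Phi_g((\cdot-x_0)/r)$. So all $u^g_\eta$ have degree $\le d$, and so does $Lg$.
\end{proof}

\subsection{Singular points do not move}
Let $u$ be a continuous semialgebraic function on $J=(-\frac12,\frac12)$. Let $P_u(x,y)$ be the product of the distinct minimal polynomials of its analytic pieces. Every polynomial that vanishes on the graph of $u$ is a multiple of $P_u$. Every branch of $P_u=0$ is an analytic continuation of a piece of $u$.

Let $\Sigma(u)$ consist of the points of $J$ at which $u$ is not analytic, together with the points of $\CC$ at which some branch of $P_u=0$ has a pole or is ramified. If $P\ne0$ vanishes on the graph of $u$, then $\Res_y(P,\p_yP)$ vanishes on $\Sigma(u)$.

\begin{lemma}\label{lem:fixed}
Fix $t$ and put $u_a=K_a(\cdot,t)$. Every open interval $I\subseteq J$ contains an open interval $I'$ such that $\bigcup_{a\in I'}\Sigma(u_a)$ is finite.
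\end{lemma}

\begin{proof}
We shrink $I$ finitely many times without changing notation.

\emph{Step 1: Preparation.}
The degree of $u_a$ is bounded, by Lemma~\ref{lem:degree}, and lower semicontinuous. So we may assume that it is a constant $d$. The polynomials of degree $\le d$ that vanish on the graph of $u_a$ then form a line. Locally in $a$, this line is cut out by independent equations $P(x_i,u_a(x_i))=0$ with fixed points $x_i$. So we may take $P_a=P_{u_a}$ to be $C^1$ in $a$.

By semicontinuity we may also assume that $\deg_yP_a$ is constant, and that the nonzero polynomial $\Res_y(P_a,\p_yP_a)$ has constant degree and a constant number of distinct roots. These roots have constant multiplicities. Each is a simple root of some derivative of the resultant, so it is $C^1$ in $a$. We may assume that each root is either constant or has nowhere vanishing derivative. Let $\tau$ be a root of the second kind. It suffices to show that $\tau(a)\notin\Sigma(u_a)$ for all $a$ in a subinterval.

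After shrinking, there is $\rho>0$ such that $\tau(I)$ has diameter $<\rho$ and no other root lies within $3\rho$ of $\tau(a)$. The solutions of $P_a(\tau(a)+\ze,y)=0$ form a finite covering of $I\times\{0<|\ze|<3\rho\}$. So the branches have Puiseux expansions
\begin{equation}\label{eq:Puiseux}
\sum_qc_q(a)\,(x-\tau(a))^q,\qquad q\in\tfrac1{d!}\mathbb Z,\ q\ge-d.
\end{equation}
By Cauchy's formula the $c_q$ are continuous, and the convergence is locally uniform in $a$.

\emph{Step 2: No poles or ramification.}
Suppose that for some branch $c_q\not\equiv0$ for some $q\notin\N$. Take the least such $q$, and $a_0$ with $c_q(a_0)\ne0$. Choose $l\in\N$ with $\theta:=l-q-1>0$. Put $x(s)=\tau(a_0)-s\tau'(a_0)$.

The branch for $a_0$ is obtained by continuing $u_{a_0}$ along a path that avoids the roots and leads from a point $x_0\in J$ to $x(s_1)$, where $s_1>0$ is small. Take $a_1>a_0$ close to $a_0$. For $a=a_0+b\in[a_0,a_1]$, continuation of $u_a$ along the same path gives the corresponding branch \eqref{eq:Puiseux}, by continuity. It continues further along $x(s)$, $0<s\le s_1$, because
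\[
x(s)-\tau(a)=-\tau'(a_0)\,(s+b+o(b)).
\]
The exponents below $q$ belong to $\N$ and are killed by $\p_x^l$. So the $l$-th derivative of this continuation at $x(s)$ is $c\,(s+b)^{-\theta-1}(1+o(1))$ as $(s,b)\to0$, with $c\ne0$.

Let $g(y)=(y-a_0)_+^{N+1+\theta}(a_1-y)_+^{N+2}$. By \eqref{eq:kernel}, the function $G=Lg(\cdot,t)$ is analytic at $x_0$ and continues along the path and the segment. For some $c'\ne0$,
\[
G^{(l)}(x(s))\sim c'\int_0^{a_1-a_0}b^\theta(s+b)^{-\theta-1}\,db\sim c'\log(1/s)\quad\text{as }s\to0.
\]
But $G$ is algebraic, by Lemma~\ref{lem:degree}, so $G^{(l)}$ has a Puiseux expansion at $\tau(a_0)$. This is a contradiction. Hence all branches are holomorphic on $|x-\tau(a)|<3\rho$.

\emph{Step 3: No change of branch.}
It remains to treat the case where, after shrinking, $\tau$ is real, its $3\rho$-neighborhood in $\R$ lies in $J$, and $u_a$ may pass from one branch to another at $\tau(a)$. We assume $\tau'>0$; the other sign is symmetric. Let $u_a^-$ and $u_a^+$ be the branches that equal $u_a$ to the left and to the right of $\tau(a)$. They are holomorphic on a fixed disc $B\supseteq\tau(I)$ with real center, and they are continuous in $a$. If they agree for all $a$, we are done. Otherwise let $q$ be the least order of vanishing of $u_a^+-u_a^-$ at $\tau(a)$ that occurs; note that $q\ge1$. After shrinking,
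\[
u_a^+(x)-u_a^-(x)=(x-\tau(a))^q\,h(a,x),\qquad h\text{ continuous},\quad h(a,\tau(a))\ne0.
\]
For $g\in C_c^{N+1}(I)$, formula \eqref{eq:kernel} gives $Lg(\cdot,t)=G_g+H_g$ on $B\cap\R$, where
\[
G_g=\int g^{(N+1)}(a)\,u_a^-\,da,\qquad H_g(x)=\int g^{(N+1)}(a)\,(x-\tau(a))_+^q\,h(a,x)\,da.
\]
The function $G_g$ is holomorphic on $B$.

\emph{Case 1: $q\le N$.}
Fix $a\in I$, put $\la=\tau'(a)$, and let $g=\psi_{a,s}$ with $s\to0$. For all $v\in\R$,
\[
s^{N-q}H_g(\tau(a)+\la sv)\to q!\,\la^q\,h(a,\tau(a))\,\psi^{(N-q)}(v).
\]
On the other hand, $G_g=O(s^{-N})$ on a complex neighborhood of $\tau(a)$. By Cauchy's estimates, $\Delta_{\la s}^{N+1}G_g=O(s)$ near $\tau(a)$. By \eqref{eq:L2} the same holds for $H_g$. This contradicts \eqref{eq:nonzero}.

\emph{Case 2: $q>N$.}
Fix $[a_0,a_1]\subseteq I$, and for $c>0$ let
\[
g_c(y)=(y-a_0)_+^{N+2}\,\frac{(a_1-y)_+^{N+2}}{c+(a_1-y)_+^{q+2}}.
\]
By Lemma~\ref{lem:degree}, the degree of $Lg_c(\cdot,t)$ is bounded independently of $c$. The holomorphic function $G_{g_c}$ agrees with it to the left of $\tau(a_0)$, so it obeys the same bound. Taking a resultant, we see that their difference $H_{g_c}$ has bounded degree as well.

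Let $\tau(a_0)<x<\tau(a_1)$. Only the values $a\le\tau^{-1}(x)<a_1$ contribute to $H_{g_c}(x)$. As $c\to0$, it therefore converges to
\[
H(x)=\int_{a_0}^{\tau^{-1}(x)}g_0^{(N+1)}(a)\,(x-\tau(a))^q\,h(a,x)\,da,
\]
where $g_0(a)=(a-a_0)^{N+2}(a_1-a)^{N-q}$. The function $H$ is continuous and of finite degree, hence semialgebraic. Since $N-q<0$, the derivative $g_0^{(N+1)}(a_1-b)$ is asymptotic to a nonzero multiple of $b^{-q-1}$. So for some $c'\ne0$,
\[
H(\tau(a_1-s))\sim c'\int_s^{a_1-a_0}b^{-q-1}(b-s)^q\,db\sim c'\log(1/s)\quad\text{as }s\to0.
\]
As $\tau(a_1)-\tau(a_1-s)\sim\tau'(a_1)s$, this is impossible for a semialgebraic function.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:linear}}\label{ssec:end}
We show that \eqref{eq:L1} forces the singular points to move. By Lemma~\ref{lem:degree}, the graph of each $K_a$, $a\in J$, lies in the zero set of a squarefree polynomial $P_a(x,t,y)$ of degree $\le d$. The resultant $R_a(x,t)=\Res_y(P_a,\p_yP_a)$ is nonzero, of degree at most $D=2d^2$. There is $\ep_a\in(0,\frac12)$ such that, for $0<t<\ep_a$, the roots of $R_a(\cdot,t)$ are given by at most $D$ analytic functions $\tau_{a,i}(t)$ with disjoint graphs. Each has a limit $\tau_{a,i}(0+)\in\CC\cup\{\infty\}$. The set $\Sigma(K_a(\cdot,t))$ consists of some of these roots. We claim that, after decreasing $\ep_a$:
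\begin{equation}\label{eq:star}
\text{for each }t\in(0,\ep_a)\text{ there is $i$ with }\tau_{a,i}(t)\in\Sigma(K_a(\cdot,t))\text{ and }\tau_{a,i}(0+)=a.
\end{equation}

Otherwise there are a disc $B$ about $a$ and a sequence $t_j\to0$ such that $\Sigma(K_a(\cdot,t_j))$ misses $B$. Then $h_j=K_a(\cdot,t_j)/t_j$ extends holomorphically to $B$. By \eqref{eq:L1}, the $h_j$ converge on $B\cap\R$ to $\chi(xe_1)(x-a)_+^N/N!$. They satisfy equations $Q_j(x,h_j(x))=0$ of degree $\le d$, and we may assume that $Q_j\to Q\ne0$. Choose a circle about $a$ in $B$ on which the leading coefficient of $Q$ in $y$ has no zero. For large $M$, we have $Q(x,y)\ne0$ when $x$ is on the circle and $|y|=M$. The same holds for $Q_j$ when $j$ is large. We may also assume that $|h_j|<M$ at the real points of the circle. By connectedness $|h_j|<M$ on the whole circle, and hence inside it. By Montel's theorem, $\chi(xe_1)(x-a)_+^N$ would be analytic at $a$. This proves \eqref{eq:star}.

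By Baire's theorem there is $\ep>0$ such that $S=\{a:\ep_a>\ep\}$ is dense in some interval. Choose $D^4+1$ distinct values $t_l\in(0,\ep)$. Applying Lemma~\ref{lem:fixed} to each of them in turn, we find a subinterval $I$ such that all $\Sigma(K_a(\cdot,t_l))$, $a\in I$, lie in one finite set. For each $a\in S\cap I$ and each $l$, select a point as in \eqref{eq:star}. Since $S\cap I$ is infinite, two different values $a,a'$ have the same selected point for every $l$. Hence there are $i,i'$ with
\[
\tau_{a,i}(0+)=a,\qquad\tau_{a',i'}(0+)=a',
\]
and with $\tau_{a,i}(t_l)=\tau_{a',i'}(t_l)$ for more than $D^2$ values of $l$. The graphs of these two analytic functions lie on irreducible complex curves of degree $\le D$. By B\'ezout's theorem the curves coincide. So $\tau_{a',i'}$ is a continuous root of $R_a$ on $(0,\ep)$ that meets $\tau_{a,i}$, and therefore equals it. Letting $t\to0$ gives $a=a'$, a contradiction. Theorem~\ref{thm:linear} is proved.\qed

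\begin{remark}\label{rem:segment}
For $m=1$, the H\"older type of $\om$ was used only to pass to the limit in $C^1$. Suppose that, near one of its points, $E$ coincides with an affine subspace of dimension between $1$ and $n-1$. Then $x_\eta$ and $r_\eta$ can be taken constant, and no limit is needed. For such $E$ the negative results hold for all $m\ge1$ and all moduli, in particular for $C^1$.
\end{remark}

\begin{remark}
For globally subanalytic sets, (3) does not imply (2). Let $m=1$ and $E=[0,1]\times\{0\}\subseteq\R^2$. A jet on $E$ is given by $u=F^{(0,0)}\in C^{1,\om}[0,1]$ and $v=F^{(0,1)}\in C^{0,\om}[0,1]$. Extend $u'$ and $v$ continuously to $\R$ by constants, and multiply $u(x)+\int_x^{x+t}v$ by a fixed semialgebraic $C^2$ cutoff. This is a bounded linear extension operator: by Puiseux's theorem, a continuous subanalytic function on $[0,1]$ has a subanalytic primitive.
\end{remark}

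\section{Continuous extension operators}\label{sec:continuous}

We prove Theorem~\ref{thm:continuous}. Let $X=W^{m,\om}_\df(E)$ and $Y=C^{m,\om}_\df(\R^n)$, where $\om\equiv1$. These spaces are not complete in general. We run the usual successive approximation behind the Bartle--Graves theorem \cite{BG,M}, but arrange that it stops after finitely many steps at each jet.

\subsection*{Step 1: Sections over compact sets}
Every $F\in X$ is the jet of a definable $C^m$-function supported in a fixed ball. Since the language is countable, these functions are covered by countably many definable families $(f_a)_{a\in A}$ of such functions. By definable choice we may shrink each $A$ so that $a\mapsto J_Ef_a$ is injective and has the same image. A fiberwise continuous definable function is continuous over the cells of some partition of the parameter set \cite[Chapter 6, \S2]{vdD}. Applying this to the derivatives of $f_a$, we split $A$ into finitely many cells on which $a\mapsto f_a\in Y$ is continuous. Each cell is a countable union of compact sets, and on each of these $a\mapsto J_Ef_a$ is a homeomorphism onto its image.

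So $X=\bigcup_{k\ge1}X_k$, where $X_k$ is compact and carries a continuous right inverse $\si_k:X_k\to Y$ of $J_E$. By Dugundji's theorem \cite{D}, a continuous map from a closed subset of a metric space to a normed space extends continuously. So we may assume that $\si_k$ is defined and continuous on $X$.

\subsection*{Step 2: Gluing}
Let $C$ be the constant of Theorem~\ref{thm:universal} for $p=m$. We construct continuous maps $u_k:X\to Y$. Write $s_k=u_1+\dots+u_k$ and $e_k(F)=F-J_Es_k(F)$, with $s_0=0$. We require
\begin{equation}\label{eq:iteration}
\|u_k\|\le2C\|e_{k-1}\|,\qquad\|e_{k-1}-J_Eu_k\|\le\tfrac12\|e_{k-1}\|,\qquad J_Eu_k=e_{k-1}\ \text{ on }X_k.
\end{equation}

Let $e_{k-1}(F_0)\ne0$, and let $f$ be an extension of $e_{k-1}(F_0)$ given by Theorem~\ref{thm:universal}. If $F_0\notin X_k$, the constant map $f$ satisfies \eqref{eq:iteration} near $F_0$. If $F_0\in X_k$, the map
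\[
F\mapsto f+(\si_k-s_{k-1})(F)-(\si_k-s_{k-1})(F_0)
\]
does. The conditions \eqref{eq:iteration} are convex. So a locally finite partition of unity on the metric space $\{e_{k-1}\ne0\}$ yields $u_k$ there. Put $u_k=0$ elsewhere. The first condition makes $u_k$ continuous on $X$.

Now $\|e_k(F)\|\le2^{-k}\|F\|$. If $F\in X_k$, then $e_k(F)=0$, and so $u_j(F)=0$ for all $j>k$. Thus $\cT F=\sum_ku_k(F)$ is a finite sum for each $F$. It is definable, it extends $F$, and $\|\cT F\|\le4C\|F\|$. The series converges uniformly on bounded sets, so $\cT$ is continuous.\qed

\begin{thebibliography}{99}

\bibitem{ALM}
D.~Azagra, E.~Le Gruyer, and C.~Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extensions of 1-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. \textbf{274} (2018), 3003--3032.

\bibitem{BG}
R.~G. Bartle and L.~M. Graves, \emph{Mappings between function spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 400--413.

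\bibitem{CLR}
G.~Comte, J.-M. Lion, and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser., vol.~248, Cambridge University Press, 1998.

\bibitem{vdDM}
L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{D}
J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{F}
C.~Fefferman, \emph{The $C^m$ norm of a function with prescribed jets I}, Rev. Mat. Iberoam. \textbf{26} (2010), 1075--1098.

\bibitem{G}
M.~Gromov, \emph{Entropy, homology and semialgebraic geometry}, S\'eminaire Bourbaki, Ast\'erisque \textbf{145--146} (1987), 225--240.

\bibitem{H}
M.~R. Hestenes, \emph{Extension of the range of a differentiable function}, Duke Math. J. \textbf{8} (1941), 183--192.

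\bibitem{KPV1}
B.~Kocel-Cynk, W.~Paw{\l}ucki, and A.~Valette, \emph{Semialgebraic Calder\'on--Zygmund theorem on regularization of the distance function}, Math. Ann. \textbf{390} (2024), 1863--1883.

\bibitem{KPV2}
B.~Kocel-Cynk, W.~Paw{\l}ucki, and A.~Valette, \emph{A simplified proof of the o-minimal Whitney Extension Theorem}, arXiv:2603.14924.

\bibitem{KP1}
K.~Kurdyka and W.~Paw{\l}ucki, \emph{Subanalytic version of Whitney's extension theorem}, Studia Math. \textbf{124} (1997), 269--280.

\bibitem{KP2}
K.~Kurdyka and W.~Paw{\l}ucki, \emph{O-minimal version of Whitney's extension theorem}, Studia Math. \textbf{224} (2014), 81--96.

\bibitem{M}
E.~Michael, \emph{Continuous selections. I}, Ann. of Math. (2) \textbf{63} (1956), 361--382.

\bibitem{PR}
A.~Parusi\'nski and A.~Rainer, \emph{Uniform extension of definable $C^{m,\omega}$-Whitney jets}, Pacific J. Math. \textbf{330} (2024), 317--353; arXiv:2306.09156.

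\bibitem{PR2}
A.~Parusi\'nski and A.~Rainer, \emph{Definable Lipschitz selections for affine-set valued maps}, arXiv:2306.09155.

\bibitem{P}
W.~Paw{\l}ucki, \emph{A linear extension operator for Whitney fields on closed o-minimal sets}, Ann. Inst. Fourier \textbf{58} (2008), 383--404.

\bibitem{T}
A.~Thamrongthanyalak, \emph{Whitney's extension theorem in o-minimal structures}, Ann. Polon. Math. \textbf{119} (2017), 49--67.

\bibitem{W}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
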